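# A short proof of the Shelkovich–Skopina description of 2-adic Haar wavelets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelkovich and Skopina described all compactly supported wavelet functions of the 2-adic Haar multiresolution analysis. We give a short proof from the definitions. A candidate wavelet has the form $P(T)\theta$, where $\theta$ is the Haar function, $P$ is a polynomial, and $T$ is a translation satisfying $T^N=-1$ on the wavelet space. It is a wavelet exactly when $P(T)$ is unitary, that is, when $|P|=1$ at the roots of $z^N+1$. A separate supplement describes all Haar wavelet functions for every prime, with no assumption on their support.

## 1. The theorem

Normalize Haar measure on $\mathbb Q_2$ so that $\mathbb Z_2$ has measure $1$. Write $(\tau_af)(x)=f(x-a)$. The set
$$I=\{k/2^s:\ s\ge0,\ 0\le k<2^s\}$$
contains exactly one point of each coset of $\mathbb Z_2$ in $\mathbb Q_2$.

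The *Haar multiresolution analysis* consists of the spaces
$$V_j=\overline{\operatorname{span}}\,\{\mathbf 1_{\mathbb Z_2}(2^{-j}\,\cdot-a):a\in I\},\qquad j\in\mathbb Z .$$
Thus $V_j$ is the space of functions in $L^2(\mathbb Q_2)$ that are constant on each coset of $2^j\mathbb Z_2$. Put
$$W=V_1\ominus V_0,\qquad \theta=\mathbf 1_{2\mathbb Z_2}-\mathbf 1_{1+2\mathbb Z_2}.$$
These are denoted $W_0$ and $\psi^{(0)}$ in [1].

A function $\psi\in W$ is a *wavelet function* if $(\tau_a\psi)_{a\in I}$ is an orthonormal basis of $W$. In that case the functions $2^{j/2}\psi(2^{-j}\cdot-a)$, with $j\in\mathbb Z$ and $a\in I$, form an orthonormal basis of $L^2(\mathbb Q_2)$. Indeed, $\bigcup V_j$ is dense because it contains all locally constant functions of compact support, and a function in $\bigcap V_j$ is constant, hence zero.

**Theorem 1** (Shelkovich–Skopina [1, Theorem 4.1]). *Let $s\ge1$, $N=2^s$ and $\alpha_0,\dots,\alpha_{N-1}\in\mathbb C$. The function*
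$$\psi(x)=\sum_{k=0}^{N-1}\alpha_k\,\theta\Big(x-\frac kN\Big)\tag{1}$$
*is a wavelet function if and only if there are complex numbers $\gamma_0,\dots,\gamma_{N-1}$ of modulus $1$ such that*
$$\alpha_k=\frac{(-1)^k}{N}\sum_{r=0}^{N-1}\gamma_r\,e^{-i\pi(2r+1)k/N},\qquad 0\le k<N.\tag{2}$$
*Every compactly supported wavelet function has this form for some $s$.*

### Previous work

The basis generated by $\theta$ is due to Kozyrev [2]. The simplest earlier proof of Theorem 1 that I know is the original one. After showing that $\theta$ is a wavelet function, it has four stages:

1. It reduces orthonormality of the translates of $\psi$ to unitarity of an $N\times N$ matrix.
2. It shows that this matrix is unitary exactly when $(\alpha_k)$ is the first column of some unitary matrix commuting with a signed cyclic shift.
3. It finds all such commuting matrices from explicit eigenvectors of the shift.
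4. It proves separately that the translates are complete, by splitting $I$ into blocks.

Khrennikov, Shelkovich and Skopina [3] extended the description to all primes. The original proof scheme was reused by Khrennikov and Shelkovich [4] for another family of $p$-adic wavelets, and by Albeverio and Skopina [5] in dimension two. Evdokimov and Skopina [6] proved that every band-limited orthonormal wavelet basis of $L^2(\mathbb Q_p)$ is equivalent, in a suitable sense, to a standard Haar basis.

### What is new

The contribution is the proof in Section 2. As in [1], it uses the eigenvalues of a shift. The simplification is that formula (1) already provides an operator on the whole of $W$ that commutes with all translations and sends $\theta$ to $\psi$.

Unitarity of this operator expresses orthonormality and completeness together, which removes stages 1 and 4. Since the operator is given explicitly, the existence argument of stage 2 and the classification of commuting matrices in stage 3 are also unnecessary. The proof uses no result of [1] and no Fourier analysis on $\mathbb Q_2$. The general idea of comparing wavelets through unitary operators is that of Dai and Larson [7], but none of their results is needed.

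Section 4 removes the assumption of compact support. It is not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

**The space $W$.** A function in $V_1$ is orthogonal to $V_0$ exactly when its two values on each coset $a+\mathbb Z_2$ are opposite, that is, when it is a multiple of $\tau_a\theta$ on that coset. Hence the disjointly supported unit vectors $\tau_a\theta$, $a\in I$, form an orthonormal basis of $W$, and $\tau_1=-1$ on $W$.

It follows that an element of $W$ supported in $2^{-s}\mathbb Z_2$ has the form (1), so the last assertion of the theorem follows from the first. Also, $W$ is invariant under all translations, because $V_0$ and $V_1$ are.

**The operator.** Let $T$ be the unitary operator $\tau_{1/N}$ on $W$, and let $P(z)=\sum_{k<N}\alpha_kz^k$. Then $\psi=P(T)\theta$. Translations commute, so
$$P(T)\,\tau_a\theta=\tau_a\psi\qquad(a\in I).$$
A bounded operator is unitary exactly when it carries a given orthonormal basis to an orthonormal basis. Therefore
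$$\psi\text{ is a wavelet function}\iff P(T)\text{ is unitary}.\tag{3}$$

**Its eigenvalues.** We have $T^N=-1$, and $\theta,T\theta,\dots,T^{N-1}\theta$ are linearly independent. So the minimal polynomial of $T$ is $z^N+1$. Since $N$ is even, its roots are the distinct numbers
$$\lambda_r=-e^{i\pi(2r+1)/N},\qquad 0\le r<N.$$
Thus $W$ is the orthogonal sum of the $N$ nonzero eigenspaces $\ker(T-\lambda_r)$.

(This step does not need finite dimension. If $L_r$ are the Lagrange polynomials for the nodes $\lambda_r$, then the operators $L_r(T)$ are nonzero, sum to the identity, and satisfy $(T-\lambda_r)L_r(T)=0$. The eigenspaces are orthogonal because $T$ is unitary.)

On the $r$-th eigenspace, $P(T)$ is multiplication by $P(\lambda_r)$. Hence (3) becomes
$$\psi\text{ is a wavelet function}\iff |P(\lambda_r)|=1\ \text{ for all }r.\tag{4}$$

Finally, a geometric sum gives $\sum_r\lambda_r^{k-l}=N\delta_{kl}$ for $0\le k,l<N$. So the square linear system $\gamma_r=P(\lambda_r)=\sum_k\alpha_k\lambda_r^k$ is equivalent to $\alpha_k=N^{-1}\sum_r\gamma_r\lambda_r^{-k}$, which is (2). ∎

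## 3. Two remarks

**Real wavelets.** The proof identifies the parameters in (2) as the values $\gamma_r=P(\lambda_r)$. A polynomial of degree less than $N$ has real coefficients exactly when $P(\overline{\lambda_r})=\overline{P(\lambda_r)}$ for all $r$. Since $\overline{\lambda_r}=\lambda_{N-1-r}$, the wavelet (1) is real if and only if
$$\gamma_{N-1-r}=\overline{\gamma_r}\quad\text{for all } r.$$
The cases $s=1,2$ are considered in [1, §4.2].

**The case $s=1$.** Condition (4) reads $|\alpha_0+i\alpha_1|=|\alpha_0-i\alpha_1|=1$. Equivalently,
$$|\alpha_0|^2+|\alpha_1|^2=1\quad\text{and}\quad \alpha_0\overline{\alpha_1}\in\mathbb R.$$
The example preceding Theorem 4.1 in the arXiv version of [1] omits the second condition. The theorem itself is unaffected.

## 4. Supplement: arbitrary support and arbitrary primes

Let $p$ be a prime, and define $I$, $V_j$ and $W$ as in Section 1 with $p$ in place of $2$. Put
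$$\chi(x)=e^{2\pi i\{x\}_p},\qquad e_a(\xi)=\chi(a\xi),\qquad \widehat f(\xi)=\int_{\mathbb Q_p} f(x)\chi(\xi x)\,dx,$$
where $\{x\}_p\in I$ is the fractional part of $x$. We use three standard facts of Fourier analysis on $\mathbb Q_p$ and $\mathbb Z_p$ (see [9] for background).

* **(F1)** The Fourier transform extends to a unitary operator on $L^2(\mathbb Q_p)$, and $\widehat{\tau_af}=e_a\widehat f$.
* **(F2)** A function $f\in L^2$ is constant on the cosets of $p^j\mathbb Z_p$ if and only if $\widehat f$ vanishes outside $p^{-j}\mathbb Z_p$. The same holds with $f$ and $\widehat f$ interchanged.
* **(F3)** The functions $e_a$, $a\in I$, restrict to the characters of the compact group $\mathbb Z_p$, each occurring once. They form an orthonormal basis of $L^2(\mathbb Z_p)$, and a function in $L^1(\mathbb Z_p)$ is determined by its integrals against them.

Since $e_a(c+\eta)=e_a(c)e_a(\eta)$, the last sentence of (F3) holds on every coset of $\mathbb Z_p$. By (F2), the Fourier transform maps $W$ onto $L^2(S)$, where
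$$S=p^{-1}\mathbb Z_p\setminus\mathbb Z_p=D_1\sqcup\dots\sqcup D_{p-1},\qquad D_\nu=-\frac{\nu}{p}+\mathbb Z_p .$$

**Theorem 2.** *Let $\psi_1,\dots,\psi_n\in W$. The functions $\tau_a\psi_\mu$, with $a\in I$ and $1\le\mu\le n$, form an orthonormal basis of $W$ if and only if $n=p-1$ and*
$$\widehat{\psi_\mu}=u_{\mu\nu}\,m\quad\text{a.e. on }D_\nu\qquad(1\le\mu,\nu\le p-1)\tag{5}$$
*for some constant unitary matrix $(u_{\mu\nu})$ and some measurable function $m$ on $S$ with $|m|=1$.*

*In particular, for $p=2$, a function $\psi\in L^2(\mathbb Q_2)$ is a wavelet function if and only if $|\widehat\psi|=\mathbf 1_{1/2+\mathbb Z_2}$ almost everywhere.*

I have not found this statement in the literature, but both ingredients have precedents. The computation in the lemma below appears for scaling functions in [8, §3]. The use of invariance under $\tau_1$ to pass to eigenfunctions appears in [6, §4].

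**Lemma.** *Let $D$ be a coset of $\mathbb Z_p$ and let $g\in L^2(D)$. The system $(e_ag)_{a\in I}$ is orthonormal if and only if $|g|=1$ a.e. In that case it is a basis of $L^2(D)$.*

*Proof.* Orthonormality gives $\int_De_a|g|^2=\delta_{a0}=\int_De_a$ for all $a\in I$, so $|g|^2=1$ a.e. by (F3). Conversely, if $|g|=1$ a.e., then multiplication by $g$ is unitary and carries the orthonormal basis $(e_a)$ to $(e_ag)$. ∎

*Proof of Theorem 2.* Put $E=\operatorname{span}\{\psi_1,\dots,\psi_n\}$. The translates form an orthonormal basis of $W$ exactly when the $\psi_\mu$ are orthonormal and
$$W=\bigoplus_{a\in I}\tau_aE\qquad\text{(orthogonal sum)}.\tag{6}$$

Suppose that $n=p-1$ and (5) holds. Define $f_\nu$ by $\widehat{f_\nu}=m\mathbf 1_{D_\nu}$. By the lemma, the functions $\tau_af_\nu$ form an orthonormal basis of $W$. The functions $\psi_\mu=\sum_\nu u_{\mu\nu}f_\nu$ are orthonormal and have the same span as the $f_\nu$. This gives (6).

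Conversely, suppose that the $\psi_\mu$ are orthonormal and (6) holds. If $a\in I\setminus\{0\}$, then also $1-a\in I\setminus\{0\}$, so
$$\langle\tau_1f,\tau_ag\rangle=\langle\tau_{1-a}f,g\rangle=0\qquad(f,g\in E).$$
By (6), $\tau_1E\subset E$. Hence the finite-dimensional space $E$ has an orthonormal basis $f_1,\dots,f_n$ of eigenvectors of $\tau_1$. Again by (6), the functions $\tau_af_i$ form an orthonormal basis of $W$.

On the Fourier side, $\tau_1$ is multiplication by $\chi$, which equals $e^{-2\pi i\nu/p}$ on $D_\nu$. These values are distinct, so each $\widehat{f_i}$ is supported in a single $D_\nu$. By the lemma, $|\widehat{f_i}|=1$ a.e. on that set, and the functions $e_a\widehat{f_i}$ already form a basis of $L^2(D_\nu)$.

Each $D_\nu$ therefore occurs at most once, by orthogonality, and at least once, by completeness. So $n=p-1$, and we may number the $f_i$ so that $\widehat{f_\nu}$ is supported in $D_\nu$. Then (5) holds with $m=\sum_\nu\widehat{f_\nu}$ and with the unitary matrix defined by $\psi_\mu=\sum_\nu u_{\mu\nu}f_\nu$. ∎

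**The compactly supported case.** Let $N=p^s$ and $\theta_\nu(x)=\chi(\nu x/p)\mathbf 1_{\mathbb Z_p}(x)$, so that $\widehat{\theta_\nu}=\mathbf 1_{D_\nu}$. By (F2), the functions in (5) are all supported in $N^{-1}\mathbb Z_p$ exactly when $m$ is a.e. equal to a constant $\gamma_{\nu r}$ on each ball $r-\nu/p+N\mathbb Z_p$, $0\le r<N$.

For $a\in I$, the integral of $\overline{e_a}$ over $N\mathbb Z_p$ is $1/N$ if $a=k/N$ with $0\le k<N$, and is $0$ otherwise. Expanding $m|_{D_\nu}$ in the basis $(e_a)$ therefore gives
$$\psi_\mu=\sum_{\nu=1}^{p-1}u_{\mu\nu}\sum_{k=0}^{N-1}\Big(\frac1N\sum_{r=0}^{N-1}\gamma_{\nu r}\,e^{-2\pi ik(r-\nu/p)/N}\Big)\tau_{k/N}\theta_\nu,\qquad|\gamma_{\nu r}|=1 .$$
This lists all compactly supported systems of Haar wavelet functions for every $p$, the class first described in [3].

There are also wavelet functions without compact support. For $p=2$, take $m(\xi)=(-1)^{v(\xi+1/2)}$, where $v$ is the 2-adic valuation. This function is not a.e. constant on any ball around $-1/2$. By (F2), the corresponding wavelet function has unbounded support.
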